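\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[Khasminskii's criterion with a potential]
{A short proof of Khasminskii's criterion for the generalized conservation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masamune and Schmidt characterized the generalized conservation property of a
Schr\"odinger semigroup on a weighted manifold by the uniqueness of bounded
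solutions. We give a short proof of their theorem, including its regularity,
maximality and dichotomy statements. One energy estimate replaces the
approximation by semigroups on subdomains.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion on a noncompact Riemannian manifold can reach infinity in
finite time, even if the manifold is geodesically complete \cite{Aze}. When this
does not happen, the heat semigroup preserves the constant function $1$ and the
manifold is called \emph{stochastically complete}. By a criterion of Khasminskii
\cite{Kha}, this is the case precisely when bounded solutions to the heat
equation are determined by their initial values. We refer to \cite{Gri1,Gri} for
the criterion and its geometric consequences.

A potential $V\ge 0$ removes heat in the interior of the manifold. To detect a
loss at infinity for the semigroup $(T_t)$ generated by $\Delta-V$, one has to
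add this heat back. This leads to the function
$$H_t=T_t1+\int_0^tT_sV\,ds$$
and to the \emph{generalized conservation property} $H=1$. Keller and Lenz
\cite{KL} introduced the property for graphs, under the name stochastic
completeness at infinity, and proved Khasminskii's criterion for it; see also
\cite[Chapter~7]{KLW}. An abstract version of the elliptic part is due to Schmidt
\cite{Sch}. The theorem for weighted manifolds is due to Masamune and Schmidt
\cite{MS}. They show that $1-H$ is a smooth solution to the heat equation, and
that it dominates every subsolution which starts at $0$ and stays below $1$.
Khasminskii's criterion follows at once.

Among later works, Takeda \cite{Tak} studies the property and the associated
Liouville theorem for symmetric Markov processes by means of stochastic
calculus. Ganguly, Pinchover and Roychowdhury \cite{GPR} prove the classical
criterion for nonsymmetric operators without potential, starting from the
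minimal heat kernel. Bianchi, Hua, Setti and Wojciechowski \cite{BHSW} obtain
nonlinear versions on graphs.

The purpose of this text is to give a simpler proof of the theorem of Masamune
and Schmidt, which we state as Theorem~\ref{thm:main} and
Theorem~\ref{thm:criterion}. Its one global ingredient is that the semigroup
solution lies below every nonnegative supersolution $w$. The difficulty is that
$w$ need not have finite energy and that nothing is known about it at infinity.
The usual remedy is to exhaust the manifold by relatively compact domains, to
apply a maximum principle on each of them, and to prove that their semigroups
converge to the given one. This is the route taken in \cite{Dod,Gri} for the
Laplacian, in \cite{ES} for local Dirichlet spaces, and in \cite{MS}.

We keep the manifold and the semigroup fixed. We project the semigroup solution
onto a finite dimensional space of test functions and call the result $\varphi$.
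Since $w\ge0$, the function $(\varphi-w)_+$ has compact support, so it can be
used as a test function however $w$ behaves at infinity. The resulting energy
estimate proves the comparison, see Theorem~\ref{thm:comparison}. Two further
observations shorten the rest. First, $1-H$ remains a weak solution when it is
extended by zero to negative times. Hence interior regularity yields smoothness
and the initial value simultaneously. Second, elliptic maximality is the same
comparison applied to a shifted potential.

In this way we do without the order ideal property of Sobolev spaces and the two
maximum principles built on it \cite[Section~4]{MS}, the three auxiliary lemmas
of \cite[Section~5]{MS}, the local Sobolev embedding \cite[Lemma~A.1]{MS}, Mosco
convergence \cite[Appendix~B]{MS} and measurable choices \cite[Appendix~C]{MS}.
Besides basic facts on semigroups and distributions we quote two classical local
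theorems, both stated in Appendix~\ref{app:local}. One is the hypoellipticity of
the heat operator, which \cite{MS} also uses. The other is the parabolic strong
maximum principle. It takes the place of the elliptic one in \cite{MS} and is
needed only for the dichotomy.

The individual devices are not new. Testing with a positive part is
Stampacchia's truncation method \cite{Sta}, which also underlies
\cite[Theorem~5.16]{Gri} and \cite[Theorem~4.3]{MS}. Projecting a parabolic
solution in the energy inner product comes from the error analysis of Galerkin
methods, see Wheeler \cite{Whe}. Extension by zero is a standard tool for
parabolic equations. The monotone approximation of $H$, the use of the Laplace
transform and the deduction of Theorem~\ref{thm:criterion} follow \cite{KL,MS}.
What we contribute is the combination of these devices, in particular the proof
of Theorem~\ref{thm:comparison}, which we have not seen elsewhere.

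\section{Preliminaries}

The setting is that of \cite{MS}. All functions are real-valued, $f_+$ denotes
the positive part of $f$, and $u_t=u(t,\cdot)$.

\subsection{The Schr\"odinger operator}

Let $(M,g,\mu)$ be a connected weighted Riemannian manifold without boundary.
Thus $\mu=\Psi\,{\rm vol}_g$ with a smooth $\Psi>0$, and
$\Delta=\Psi^{-1}{\rm div}(\Psi\nabla\,\cdot\,)$. We fix smooth functions
$\rho>0$ and $V\ge0$ and put
$$\hat V=V/\rho,\qquad \cL=\rho^{-1}\Delta-\hat V,
\qquad\text{so that}\qquad \cL1=-\hat V.$$
No completeness or growth conditions are imposed. We write
$\as{f,h}=\int_Mfh\,\rho\,d\mu$ whenever the integral exists, and $\|\cdot\|$
for the norm of $L^2=L^2(M,\rho\mu)$. We abbreviate
$$\cD=C_c^\infty(M),\qquad
\cC=C^\infty((0,\infty)\times M)\cap C([0,\infty)\times M).$$
Whenever the integrals exist we let
$$Q(f,h)=\int_Mg(\nabla f,\nabla h)\,d\mu+\int_MVfh\,d\mu,\qquad Q(f)=Q(f,f).$$
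For smooth $w$ and compactly supported Lipschitz $z$, Green's formula reads
\begin{equation}\label{eq:green}
-\as{\cL w,z}=Q(w,z).
\end{equation}
In particular, $\as{\cL w,\psi}=\as{w,\cL\psi}$ for $\psi\in\cD$. A locally
integrable function $u$ on $\R\times M$ is identified with the distribution
$\Phi\mapsto\int_\R\as{u_t,\Phi_t}\,dt$. A distribution $\Lambda$ on $\R\times M$
is a \emph{weak solution to the heat equation} if
$\Lambda((\partial_t+\cL)\Phi)=0$ for all $\Phi\in C_c^\infty(\R\times M)$. It
suffices to check this for products $\Phi(t,x)=\eta(t)\psi(x)$, as their span is
dense in the space of test functions.

\subsection{The semigroup and the resolvent}

Let $D(Q)$ be the closure of $\cD$ in the Sobolev space of all $f$ for which
$\|f\|_Q=(Q(f)+\|f\|^2)^{1/2}$ is finite. It is a Hilbert space, and
mollification in charts shows that it contains the compactly supported Lipschitz
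functions. Let $L$ be the nonpositive self-adjoint operator on $L^2$ associated
with the closed form $(Q,D(Q))$. By \eqref{eq:green} it extends $\cL|_\cD$. We
put $T_t=e^{tL}$ and
$$G_\alpha=(\alpha-L)^{-1}=\int_0^\infty e^{-\alpha t}T_t\,dt,\qquad\alpha>0.$$

For $a,f\in\cD$ consider the path
\begin{equation}\label{eq:v}
v_t=T_ta+\int_0^tT_sf\,ds=a+\int_0^tT_s(\cL a+f)\,ds.
\end{equation}
Since $\cL a+f\in\cD\subseteq D(L)$, the last integrand is continuous in the
graph norm of $L$, and hence in $\|\cdot\|_Q$. Therefore
\begin{equation}\label{eq:ode}
v\in C^1([0,\infty);D(Q)),\qquad v_t\in D(L),\qquad v_t'=Lv_t+f,\qquad v_0=a.
\end{equation}

The operators $T_t$, $\int_0^tT_s\,ds$ and $G_\alpha$ preserve positivity. This is
well known, and it also follows from Theorem~\ref{thm:comparison} with $w=0$,
$f=0$ and $a\le0$. Each such operator $S$ extends to measurable $f\ge0$ by
$Sf=\lim_n Sf_n\in[0,\infty]$, where $f_n\in L^2$ and $0\le f_n\nearrow f$. The
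limit does not depend on the sequence: if $h\in L^2$ and $0\le h\le f$, then
$\min\{f_n,h\}\to h$ in $L^2$, whence $Sh\le\lim_nSf_n$.

\section{The generalized conservation property and its characterizations}

Using these extensions we define, for $t,\alpha>0$,
$$H_t=T_t1+\int_0^tT_s\hat V\,ds,\qquad N_\alpha=\alpha G_\alpha1+G_\alpha\hat V.$$
At this point both functions are only defined almost everywhere and might be
infinite. The next result is \cite[Theorem~3.1]{MS}. We prove it in
Section~\ref{sec:proof}.

\begin{theorem}[Masamune--Schmidt]\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item Every $H_t$ has a smooth version. The resulting function $H$ belongs to
$\cC$ and satisfies
$$0\le H\le1,\qquad(\partial_t-\cL)H=\hat V,\qquad H_0=1.$$
Among all $u\in\cC$ with $u\le1$, $(\partial_t-\cL)u\le0$ and $u_0=0$, the
function $1-H$ is the largest.
\item Every $N_\alpha$ has a smooth version, which satisfies
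$$0\le N_\alpha\le1,\qquad(\alpha-\cL)N_\alpha=\alpha+\hat V.$$
Among all $h\in C^\infty(M)$ with $h\le1$ and $(\alpha-\cL)h\le0$, the function
$1-N_\alpha$ is the largest.
\item For all $\alpha>0$ and $x\in M$,
$$N_\alpha(x)=\int_0^\infty\alpha e^{-\alpha t}H_t(x)\,dt.$$
\item Either $H_t(x)=N_\alpha(x)=1$ for all $t,\alpha>0$ and $x\in M$, or
$H_t(x)<1$ and $N_\alpha(x)<1$ for all $t,\alpha>0$ and $x\in M$.
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{KL,MS}]
We say that $Q$ is \emph{conservative in the generalized sense} if $H=1$.
\end{definition}

Khasminskii's criterion now takes the following form. It is
\cite[Theorem~3.4]{MS}, and negating each assertion gives
\cite[Theorem~3.3]{MS}.

\begin{theorem}[Masamune--Schmidt]\label{thm:criterion}
For each $\alpha>0$ the following are equivalent.
\begin{enumerate}[(i)]
\item $Q$ is conservative in the generalized sense.
\item $N_\alpha=1$.
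\item Every bounded $h\in C^\infty(M)$ with $(\alpha-\cL)h=0$ vanishes.
\item Every bounded nonnegative $h\in C^\infty(M)$ with $(\alpha-\cL)h\le0$
vanishes.
\item Every bounded $u\in\cC$ with $(\partial_t-\cL)u=0$ and $u_0=0$ vanishes.
\item Every bounded nonnegative $u\in\cC$ with $(\partial_t-\cL)u\le0$ and
$u_0=0$ vanishes.
\end{enumerate}
In particular, if one of (ii)--(iv) holds for some $\alpha>0$, then it holds for
all $\alpha>0$.
\end{theorem}

\begin{proof}
Since $1-H$ is continuous and nonnegative, Theorem~\ref{thm:main}~(c) shows that
(i) and (ii) are equivalent.

Assume (i). By Theorem~\ref{thm:main}~(a) and scaling, every bounded $u\in\cC$
with $(\partial_t-\cL)u\le0$ and $u_0=0$ satisfies $u\le0$. This gives (vi), and
applied to $u$ and $-u$ it gives (v). Conversely, $1-H$ is a bounded nonnegative
solution with initial value $0$, so each of (v) and (vi) implies (i).

The same argument with $1-N_\alpha$ and Theorem~\ref{thm:main}~(b) shows that
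(ii), (iii) and (iv) are equivalent.
\end{proof}

\section{A comparison principle}

This section contains the global part of the argument. No upper bound and no
integrability are required of the supersolution.

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $a,f\in\cD$ and let $w\in\cC$ satisfy
$$w\ge0,\qquad w_0\ge a,\qquad(\partial_t-\cL)w\ge f.$$
Then for every $t>0$ we have $w_t\ge T_ta+\int_0^tT_sf\,ds$ almost everywhere.
\end{theorem}

\begin{proof}
Let $v$ be the path \eqref{eq:v}. Fix $t>0$, put $C=\max_{0\le s\le t}\|v_s\|_Q$,
and let $\varepsilon>0$. By \eqref{eq:ode} the set $\{v_s,v_s'\mid0\le s\le t\}$
is compact in $D(Q)$, so it is covered by finitely many $\varepsilon$-balls with
centers in $\cD$. Let $E\subseteq\cD$ be the span of $a$ and these centers, and
let $P$ be the orthogonal projection of $D(Q)$ onto $E$. Then $\varphi_s=Pv_s$ is
a $C^1$-path in $E$ with $\varphi_s'=Pv_s'$. For $0\le s\le t$ we thus have
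$$\varphi_0=a,\qquad\|\varphi_s\|_Q\le C,\qquad
\|\varphi_s-v_s\|_Q\le\varepsilon,\qquad\|\varphi_s'-v_s'\|_Q\le\varepsilon.$$

Put $z_s=(\varphi_s-w_s)_+$. Then $z_0=0$, and $w\ge0$ implies
$0\le z_s\le|\varphi_s|$. Hence $\|z_s\|\le C$ and, as $E$ is finite dimensional,
all $z_s$ vanish outside one compact set. It follows that $s\mapsto\|z_s\|^2$ is
continuous on $[0,t]$. Since $r\mapsto(r_+)^2$ is $C^1$, it can be differentiated
under the integral sign on $(0,t)$.

Let $0<s<t$ and drop the index $s$. The function $z$ is Lipschitz with compact
support and $\nabla z=1_{\{\varphi>w\}}\nabla(\varphi-w)$ a.e. Thus $z\in D(Q)$ and
$Q(\varphi-w,z)=Q(z)$. Testing the inequality for $w$ and the equation for $v$
with $z\ge0$, we obtain from \eqref{eq:green} and \eqref{eq:ode} that
$$\as{\partial_sw,z}+Q(w,z)\ge\as{f,z}=\as{v',z}+Q(v,z).$$
Consequently,
\begin{align*}
\frac12\frac{d}{ds}\|z\|^2=\as{\varphi'-\partial_sw,z}
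&\le\as{\varphi'-v',z}+Q(w-v,z)\\
&=\as{\varphi'-v',z}+Q(\varphi-v,z)-Q(z)\\
&\le\varepsilon C+\varepsilon Q(z)^{1/2}-Q(z)
\le\varepsilon C+\varepsilon^2/4.
\end{align*}
Integration over $(0,t)$ yields
$$\|(v_t-w_t)_+\|\le\|v_t-\varphi_t\|+\|z_t\|
\le\varepsilon+\bigl(2t(\varepsilon C+\varepsilon^2/4)\bigr)^{1/2}.$$
Letting $\varepsilon\to0$ gives $v_t\le w_t$.
\end{proof}

\section{Proof of the properties of $H$ and $N_\alpha$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\chi_n\in\cD$ with $0\le\chi_n\nearrow1$ and put
$$H_t^n=T_t\chi_n+\int_0^tT_s(\chi_n\hat V)\,ds,\qquad f_n=\chi_n(\alpha+\hat V).$$
By definition, $0\le H_t^n\nearrow H_t$ and $0\le G_\alpha f_n\nearrow N_\alpha$
almost everywhere.

\medskip
(a): Let $u$ be as in the maximality statement. Then $w=1-u$ satisfies
$$w\ge0,\qquad w_0=1\ge\chi_n,\qquad(\partial_t-\cL)w\ge\hat V\ge\chi_n\hat V.$$
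Theorem~\ref{thm:comparison} gives $H_t^n\le1-u_t$, and therefore
\begin{equation}\label{eq:max}
u_t\le1-H_t\quad\text{a.e., for every }t>0.
\end{equation}
The choice $u=0$ shows $0\le H_t\le1$.

Set $U_t=1-H_t$ for $t>0$ and $U_t=0$ for $t\le0$. For $\psi\in\cD$ and $t>0$ we
have, by \eqref{eq:ode},
$$\as{H_t^n-\chi_n,\psi}
=\int_0^t\bigl(\as{H_s^n,\cL\psi}+\as{\chi_n\hat V,\psi}\bigr)\,ds.$$
Dominated convergence and $\as{\hat V,\psi}=-\as{1,\cL\psi}$ turn this into
\begin{equation}\label{eq:weak}
\as{U_t,\psi}=\int_0^t\as{U_s,\cL\psi}\,ds.
\end{equation}
For $t\le0$ both sides vanish, so \eqref{eq:weak} holds for all $t\in\R$. In
particular, $t\mapsto\as{U_t,\psi}$ is continuous on $\R$. Since $0\le U_t\le1$,
the function $t\mapsto\as{U_t,\Phi_t}$ is then continuous for every
$\Phi\in C_c^\infty(\R\times M)$, and $\Lambda(\Phi)=\int_\R\as{U_t,\Phi_t}\,dt$
defines a distribution. Multiplying \eqref{eq:weak} by $\eta'(t)$, where
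$\eta\in C_c^\infty(\R)$, and integrating by parts, we see that $\Lambda$ is a
weak solution to the heat equation on all of $\R\times M$.

By Lemma~\ref{lem:hypo}, $\Lambda$ is given by a smooth solution $\tilde U$. The
continuous functions $t\mapsto\as{U_t,\psi}$ and $t\mapsto\as{\tilde U_t,\psi}$
agree as distributions on $\R$, and hence everywhere. So $\tilde U_t$ is a
version of $U_t$ for \emph{every} $t$, and we write $U$ for $\tilde U$ from now
on. We have shown that
$$U\in C^\infty(\R\times M),\qquad\partial_tU=\cL U,\qquad0\le U\le1,
\qquad U_t=0\ \text{ for }t\le0.$$
As $H=1-U$ and $\cL1=-\hat V$, this gives the regularity, the equation and the
initial value of $H$. By continuity \eqref{eq:max} holds everywhere, which is the
maximality of $1-H$.

\medskip
(c): Fubini's theorem gives
$G_\alpha f_n=\int_0^\infty\alpha e^{-\alpha t}H_t^n\,dt$ in $L^2$. We pair this
with a nonnegative $\psi\in\cD$ and obtain, by monotone convergence,
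$$\as{N_\alpha,\psi}=\int_0^\infty\alpha e^{-\alpha t}\as{H_t,\psi}\,dt.$$
Hence $x\mapsto\int_0^\infty\alpha e^{-\alpha t}H_t(x)\,dt$ is a version of
$N_\alpha$. By (a) it is continuous and takes values in $[0,1]$. We show next
that it is smooth.

\medskip
(b): For $\psi\in\cD$ we have
$$\as{N_\alpha,(\alpha-\cL)\psi}
=\lim_{n\to\infty}\as{G_\alpha f_n,(\alpha-L)\psi}
=\as{\alpha+\hat V,\psi}=\as{1,(\alpha-\cL)\psi}.$$
Thus $e^{\alpha t}(1-N_\alpha)$ is a continuous weak solution to the heat
equation. By Lemma~\ref{lem:hypo}, $N_\alpha$ is smooth and
$(\alpha-\cL)(1-N_\alpha)=0$, which is the asserted equation.

Let $h\le1$ be smooth with $(\alpha-\cL)h\le0$. The time independent function
$w=1-h$ is nonnegative and satisfies
$$(\partial_t-(\cL-\alpha))w\ge\alpha+\hat V\ge f_n.$$
Replacing $V$ by $V+\alpha\rho$ leaves $D(Q)$ unchanged and replaces $\cL$ and
$T_t$ by $\cL-\alpha$ and $e^{-\alpha t}T_t$. Theorem~\ref{thm:comparison} for
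this potential, with $a=0$, gives
$$1-h\ge\int_0^te^{-\alpha s}T_sf_n\,ds.$$
Letting $t\to\infty$ and then $n\to\infty$ yields $1-h\ge N_\alpha$.

\medskip
(d): Suppose that $U(\tau,x)=0$ for some $\tau>0$ and $x\in M$. By
Lemma~\ref{lem:strong}, $U$ vanishes on $[0,\tau]\times M$. Hence
$u_t=U_{t+\tau}$ is admissible in the maximality statement of (a), so that
$$0\le U_{t+\tau}\le U_t\quad\text{for all }t\ge0.$$
By induction $U$ vanishes on $[0,k\tau]\times M$ for every $k\ge1$. Thus either
$H=1$, or $H<1$ everywhere on $(0,\infty)\times M$. By (c) we have $N_\alpha=1$ in
the first case and $N_\alpha<1$ everywhere in the second.
\end{proof}

\begin{remark}
The proof gives more regularity than was claimed. The function $H$ is smooth up
to $t=0$, and $1-H$ vanishes there to infinite order.
\end{remark}

\appendix

\section{Local theory of the heat equation}\label{app:local}

We record the two classical theorems used above. Both are statements about
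parabolic operators with smooth coefficients on Euclidean domains, read in
charts. Neither involves the semigroup or the behavior of $M$ at infinity.

\begin{lemma}[Hypoellipticity]\label{lem:hypo}
Every weak solution to the heat equation on $\R\times M$ is given by a function
$u\in C^\infty(\R\times M)$ with $\partial_tu=\cL u$.
\end{lemma}

For $V=0$ and $\rho=1$ see \cite[Theorem~7.4]{Gri}. A reference covering the
general case is \cite[Theorem~1.1]{Hor}. It states that an operator
$\sum_jX_j^2+X_0+c$, with smooth real vector fields $X_j$ and a smooth function
$c$, is hypoelliptic if the fields and their iterated brackets span the tangent
space at each point. Locally $\cL-\partial_t$ has this form, with
$X_1,\dots,X_d$ an orthonormal frame for $\rho g$ and $X_0+\partial_t$ tangent to
$M$. Here the fields already span without brackets.

\begin{lemma}[Strong maximum principle]\label{lem:strong}
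Let $u\in C^\infty(\R\times M)$ be nonnegative with $\partial_tu=\cL u$. If
$u(\tau,x)=0$ for some $(\tau,x)$, then $u=0$ on $(-\infty,\tau]\times M$.
\end{lemma}

Let $B\ni x$ be a coordinate ball with compact closure in its chart. On $B$ the
operator $\cL$ is uniformly elliptic with bounded coefficients, and its zero
order coefficient is $-\hat V\le0$. Nirenberg's theorem \cite{Nir}, see also
\cite[Section~7.1.4]{Eva}, states that $u$ then vanishes on $(\sigma,\tau]\times B$
for every $\sigma<\tau$. So the zero set of $u_\tau$ is open and closed, and it
equals $M$ by connectedness. Applying the local statement at every point of $M$
gives the lemma.

\end{document}
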